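\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Smallest distances between zeros]{Universality of the smallest distances between zeros of random systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closest pairs of zeros of $m$ random equations in $m$ variables. The coefficients are independent and may be discrete. For trigonometric series with a regular spectral envelope, and for real and complex Kostlan systems, we prove that the rescaled distances and the positions of these pairs converge to a Poisson point process whose rate does not depend on the law of the coefficients. For real zeros, finite variance is the only moment condition. We also find the limit law of the Shub--Smale condition number, and we extend the square root law for the number of real solutions to non-Gaussian systems.
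\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\xi$ be a real or complex random variable. We call $\xi$ \emph{normalized} if $\E\xi=0$, $\E|\xi|^2=1$ and, in the complex case, $\E\xi^2=0$. No density is assumed. Fix $m\geq1$. We consider two families of systems $f=(f_1,\dots,f_m)$ whose coefficients $\xi_{i\alpha}$ are independent copies of $\xi$, and we write $Z$ for the zero set of $f$.

The first family has a translation-invariant covariance. Let $a:\R^m\to[0,\infty)$ be a $C^1$ function, not identically zero, which decays faster than any power and satisfies
\begin{equation}\label{envelope}
|\nabla a|\leq C_\eps\, a^{1-\eps}\qquad\text{for every }\eps\in(0,1).
\end{equation}
Examples are $e^{-|\lambda|^2}$, $1/\cosh|\lambda|$, and the bump function equal to $e^{-1/(1-|\lambda|^2)}$ on the unit ball. For complex $\xi$, define on the torus $(\R/2\pi n\Z)^m$
\begin{equation}\tag{T}
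f_i(x)=\sqrt2\,n^{-m/2}\re\sum_{\alpha\in\Z^m}\xi_{i\alpha}\,a(\alpha/n)\,e^{\ii\alpha\cdot x/n}.
\end{equation}
Let $F$ be the centered Gaussian field with $m$ independent components, each with kernel $\kappa(x)=\int a(\lambda)^2\cos(\lambda\cdot x)\,d\lambda$. Complete a unit vector $v$ to an orthonormal basis $v,v_2,\dots,v_m$, and form the $m\times m$ matrix
$$M_v=\Big(\tfrac12\partial_v^2F(0),\ \partial_{v_2}F(0),\ \dots,\ \partial_{v_m}F(0)\Big).$$
Let $p_v$ be the density of $(F(0),\partial_vF(0))$ at the origin. With $\beta=1$, put
\begin{equation}\label{gamma}
\gamma=\frac12\int_{|v|=1}p_v\,\E\Big[|\det M_v|^{2\beta}\ \Big|\ F(0)=\partial_vF(0)=0\Big]\,dv,
\end{equation}
where $dv$ is the surface measure.

\begin{thm}\label{main1}
Let $f$ be given by \textup{(T)} with any normalized complex $\xi$. As $n\to\infty$, all zeros of $f$ are nondegenerate with probability tending to one, and the point process
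$$\sum_{\{x,y\}\subset Z,\ x\neq y}\delta_{(n^{m/2}|x-y|,\ x/n)}$$
converges in distribution to a Poisson point process on $[0,\infty)\times(\R/2\pi\Z)^m$ with rate $\gamma\,u\,du\,dx$.
\end{thm}

The sum runs over unordered pairs, and either point of a pair may serve as its position. For $m=1$, $\gamma$ is the constant $\alpha_0$ that Feng, G\"otze and Yao \cite{FGY} obtained for Gaussian processes.

The second family is algebraic. Let $\F=\R$ and $\beta=1$, or $\F=\C$ and $\beta=2$. The Kostlan system of degree $d$ with $\F$-valued coefficients is
\begin{equation}\tag{K}
f_i(z)=\sum_{\alpha_0+\dots+\alpha_m=d}\xi_{i\alpha}\,e_\alpha(z),\qquad e_\alpha(z)=\sqrt{\frac{d!}{\alpha_0!\cdots\alpha_m!}}\ z_0^{\alpha_0}\cdots z_m^{\alpha_m}.
\end{equation}
Here $Z\subset\F P^m$, and $\dist(x,y)=\arccos|\langle x,y\rangle|$ for unit representatives. Define
$$b=\frac m8\quad(\F=\R),\qquad b=\frac{m(m+1)}{16}\quad(\F=\C).$$

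\begin{thm}\label{main2}
Let $f$ be given by \textup{(K)}, where $\xi$ is normalized, $\E|\xi|^{2\beta}<\infty$ and $\PP(\xi=0)=0$. As $d\to\infty$, all zeros of $f$ are nondegenerate with probability tending to one, and the point process
$$\sum_{\{x,y\}\subset Z,\ x\neq y}\delta_{(d^{(m+2)/4}\dist(x,y),\ x)}$$
converges in distribution to a Poisson point process on $[0,\infty)\times\F P^m$ with rate $2\beta b\,u^{2\beta-1}du$ times the uniform probability measure.
\end{thm}

Let $\sigma_k$ be the $k$-th smallest distance between zeros. The two theorems give its limit law at once.

\begin{cor}
Put $\tau_k=(\gamma(2\pi)^m/2)^{1/2}n^{m/2}\sigma_k$ in Theorem \ref{main1}, and $\tau_k=b^{1/(2\beta)}d^{(m+2)/4}\sigma_k$ in Theorem \ref{main2}. Then, for $t\geq0$,
$$\PP(\tau_k\leq t)\longrightarrow\int_0^t\frac{2\beta\,y^{2\beta k-1}}{(k-1)!}\,e^{-y^{2\beta}}\,dy.$$
The position of the corresponding pair is asymptotically uniform and independent of $\tau_k$.
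\end{cor}

Close pairs also determine how hard the system (K) is to solve numerically. For a unit vector $x$, let $s(x)$ be the least singular value of $d^{-1/2}Df(x)$ restricted to $x^\perp$. The condition number of Shub and Smale \cite{SS} is
$$\mu(f)=\max_{x\in Z}\frac{\|f\|}{s(x)},\qquad \|f\|^2=\sum_{i,\alpha}|\xi_{i\alpha}|^2 .$$

\begin{thm}\label{main3}
Under the assumptions of Theorem \ref{main2}, as $d\to\infty$:
\begin{itemize}
\item[(i)] for $t>0$, $\ \PP\big(\sqrt{(m-1)!}\ d^{-3m/4}\mu(f)\leq t\big)\to\exp(-2b\,t^{-2\beta})$;
\item[(ii)] if $\F=\R$, then $|Z|/d^{m/2}\to1$ in probability.
\end{itemize}
\end{thm}

The condition $\PP(\xi=0)=0$ cannot be dropped from (i). Without it, a coordinate point is a singular zero with probability at least $\PP(\xi=0)^{2m}$.

We now outline the proof. In the Gaussian case one counts close pairs by the Kac--Rice formula, which needs a density. We add to $f$ a Gaussian system multiplied by a large negative power of $n$ or $d$. Two things then have to be shown.

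First, the densities created by this tiny perturbation must converge to the Gaussian ones. This is a local limit theorem at every polynomial scale (Lemma \ref{llt}). Such a statement normally depends on arithmetic properties of the points at which $f$ is evaluated. Here it does not. In a linear combination of values of $f$, the last large coefficient is always followed by a long run of small ones which carry a large variance (Lemma \ref{run}). These alone make the characteristic function negligible.

Second, the perturbation must not change the close pairs. For this we bound from below the distance of $f$ from having a singular zero (Lemma \ref{regular}). Near the coordinate points of $\F P^m$ only a few coefficients matter and there is no Gaussian limit. There we use the \L ojasiewicz inequality (Lemma \ref{entire}). After these steps we compute the factorial moments of the number of nondegenerate close pairs (Lemma \ref{moments}).

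The moment method for smallest gaps goes back to work on determinantal processes, in particular that of Soshnikov \cite{So}. In \cite{FGY} it was applied to smooth stationary Gaussian processes on the line with decaying correlations, using the divided difference estimates of Ancona and Letendre \cite{AL}. We use both ideas. Gaussian holomorphic sections over Riemann surfaces are treated in \cite{FY}, which covers Theorem \ref{main2} for $m=1$ and complex Gaussian $\xi$. The largest gaps are studied in \cite{FM}. In higher dimensions the short-range behavior of the complex Gaussian two-point function is known \cite{BSZ}, but to our knowledge Theorems \ref{main1} and \ref{main2} are new for $m\geq2$ even with Gaussian coefficients.

The closest non-Gaussian result is due to Michelen and Yakir \cite{MY}. They proved a Poisson law for the distances between complex roots of Kac polynomials in one variable with sub-Gaussian coefficients. It builds on the local limit approach of Konyagin and Schlag \cite{KS} and Cook and Nguyen \cite{CN} to the minimum modulus. Michelen and Yakir also showed that a random Taylor series has no double zero away from the origin, and Lemma \ref{entire} is a counterpart of that theorem in several variables. Universality for (K) with $m=1$ at the scale of the mean spacing is studied in \cite{BD,TV,FK}. For Gaussian systems, the identity $\E|Z|=d^{m/2}$ in the real case and tail bounds for $\mu(f)$ in the complex case are in \cite{SS}. Tail bounds for related condition numbers of non-Gaussian systems are in \cite{Ng,EPR}. These works do not give a limit law for the condition number.

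Condition \eqref{envelope} excludes a sharp spectral cutoff, so Theorem \ref{main1} does not reach every kernel allowed in \cite{FGY}. We also do not treat the nonreal zeros of real systems.

\bigskip
\emph{Notation}. The letters $c,C$ denote positive constants that may change at each occurrence. They may depend on $m$, $a$, the law of $\xi$, and the parameters declared fixed, but never on $n$ or $d$.

\section{Covariances and correlation functions of zeros}\label{sec2}

We treat the two models together. In (T) let $\F=\R$ and $\beta=1$, let $\X$ be the torus with its flat distance $\rho$, and set
$$F_x(w)=f(x+w),\qquad R(x)=n.$$
In (K) let $n=\sqrt d$, and let $\X=\F P^m$ with the distance $\rho=n\dist$. Choose measurably an orthogonal or unitary matrix $U_x$ whose first column represents $x$. Call the $m+1$ coordinate points \emph{vertices}, and set
$$F_x(w)=f\big(U_x(1,w/n)\big),\qquad R(x)=1+\rho(x,\text{vertices}).$$
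In both models $w\in\F^m$, the volume of $\X$ has order $n^{\beta m}$, and the set $\{R(x)\leq R\}$ has volume $O(R^{\beta m})$.

If $\rho(x,y)$ is bounded, then $F_x$ and $F_y$ differ by a change of variables and a nonvanishing factor, both with uniformly bounded derivatives. For small $\rho(x,y)$ these are within $O(\rho(x,y))$ of an isometry and a unimodular constant. Let $\|f\|_x$ be the $C^3$ norm of $F_x$ on $\{|w|\leq2\}$. Let $s(x)$ be the least singular value of $DF_x(0)$, which agrees with the definition in \S\ref{intro}, and put $\Delta(x)=|F_x(0)|+s(x)$. Then
\begin{equation}\label{lip}
|\Delta(x)-\Delta(y)|+|s(x)-s(y)|\leq C\rho(x,y)\|f\|_x\qquad\text{if }\rho(x,y)\leq1.
\end{equation}

A real linear functional of one component $f_i$ has the form $\re\sum_\alpha c_\alpha\xi_{i\alpha}$. We call $\cc=(c_\alpha)$ its \emph{coefficient vector}. Its variance is $\|\cc\|_2^2$ for real $\xi$ and $\|\cc\|_2^2/2$ for complex $\xi$. We call the functional \emph{local at $x$} if it is an average, with bounded weights, of real or imaginary parts of derivatives of bounded order of $F_{x,i}$ at points $|w|\leq5$. Divided differences along a line are local, by the Hermite--Genocchi formula. By the Sobolev inequality,
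\begin{equation}\label{sobolev}
\sup_{\rho(x,y)\leq1}\|f\|_y^2\leq C\times\big(\text{an average of squares of functionals local at }x\big).
\end{equation}

In (K), let $F$ be the Gaussian field with independent components $\sum_\nu g_\nu w^\nu/\sqrt{\nu!}$, where the $g_\nu$ are standard $\F$-valued Gaussian variables. Define $M_v$, $p_v$ and $\gamma$ as in \eqref{gamma}, with $v\in\F^m$.

\begin{lem}\label{cov}
\begin{itemize}
\item[(a)] A functional local at $x$ has $\|\cc\|_2\leq C$ and $\|\cc\|_\infty\leq CR(x)^{-1/2}$.
\item[(b)] As $n\to\infty$, the covariance of $F_x$ converges to that of $F$, locally uniformly with all derivatives and uniformly in $x$. The covariance of functionals local at $x$ and at $y$ tends to $0$ as $\rho(x,y)\to\infty$, uniformly in $n$.
\item[(c)] Fix $k$, and let $x_1,\dots,x_k$ be at mutual distances at least $\varrho\in(0,1]$. For large $n$, the covariance matrix of $(F_{x_l,i}(0),DF_{x_l,i}(0))_{l\leq k}$ is at least $c\varrho^C$.
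\end{itemize}
\end{lem}

\begin{proof}
In (T), part (a) is immediate. Part (b) follows from the convergence of Riemann sums and one summation by parts.

In (K), let $y\in\C^{m+1}$ be a unit vector and put $n_p(y)=d|y_p|^2$. Then $(|e_\alpha(y)|^2)_\alpha$ is the multinomial distribution with means $n_p(y)$. Moreover,
\begin{equation}\label{second}
\text{the second largest of the }n_p(y)\text{ is at least }c(R(y)-1)^2.
\end{equation}
The corresponding marginal is binomial with variance at least $c(R(y)-1)^2$, so $|e_\alpha(y)|^2\leq C/R(y)$. For bounded complex $w$, $F_x(w)$ is a bounded multiple of $f(y)$ for a unit vector $y$ at bounded distance from $x$. Cauchy's estimates now give (a). They also give (b), because $\E f_i(x)\overline{f_i(y)}=\langle x,y\rangle^d$ has modulus at most $e^{-\rho(x,y)^2/2}$, and $F_{x,i}$ has covariance $(1+\langle w,w'\rangle/d)^d$.

For (c), by duality, it suffices to find coefficients of $\ell^2$ norm $O(\varrho^{-C})$ which produce a prescribed bounded $1$-jet at $x_1$ and vanishing $1$-jets at $x_2,\dots,x_k$.

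In (K), use the chart at $x_1$. For each $l\geq2$ there is an affine function of $w$ with gradient $O(1/\varrho)$ which equals $1$ at $w=0$ and whose homogenization vanishes at $x_l$. Multiply the squares of these functions by one more affine function, chosen to correct the $1$-jet at $0$. The result has bounded degree and coefficients $O(\varrho^{-C})$. The norm $\|\cdot\|$ is unitarily invariant, and in the chart each monomial of bounded degree has norm $O(1)$. This proves (c).

In (T), choose a ball on which $a$ is bounded below. Let $\psi$ be the average of $e^{\ii\lambda\cdot(x-x_1)}$ over the $\lambda\in n^{-1}\Z^m$ in the concentric ball of half the radius. Then $\psi$ has coefficients of norm $O(1)$, a bounded gradient, and $\psi(x_1)=1$. For $l\geq2$ choose a small $\lambda_l\in n^{-1}\Z^m$ with $|e^{\ii\lambda_l\cdot(x_1-x_l)}-1|\geq c\varrho$. Multiply $\psi$ by $\prod_l(e^{\ii\lambda_l\cdot(x-x_l)}-1)^2$. Correct the $1$-jet at $x_1$ by a further factor, a combination of $1$ and $m$ exponentials whose frequencies are small, of order one, and point along the axes. Finally take the real part.
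\end{proof}

Let $g$ be an independent copy of the model with standard Gaussian coefficients, and let $f^\eta=f+\eta g$ for $\eta>0$. Given $f$, this is a Gaussian field with a smooth mean. Let $X$ be a vector of linear functionals of $f^\eta$ with nondegenerate covariance. We write $\nu_z$ for the conditional law of $f^\eta$ given $X=z$, multiplied by the density of $X$ at $z$. It is defined for every $z$ by computing this product given $f$ and then averaging over $f$. If $X$ consists of the same functionals of each of the $m$ components, then $\nu_z$ is a product over the components.

We apply the Gaussian Kac--Rice formula \cite[Theorems 6.2--6.4]{AW} given $f$, and average. For every measurable $W\geq0$ this gives
\begin{equation}\label{KR}
\E\sum_{x_1,\dots,x_k}W(x_1,\dots,x_k;f^\eta)=\int_{\X^k}\int W\prod_{l=1}^k|\det DF_{x_l}(0)|^\beta\,d\nu_0\ dx_1\cdots dx_k .
\end{equation}
The sum is over distinct zeros of $f^\eta$. On the right, $F_x$ is formed from $f^\eta$ and $X=(F_{x_l}(0))_{l\leq k}$, which is nondegenerate by Lemma \ref{cov}(c). The measure on the right does not depend on the charts used to compute it.

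\section{A local limit theorem}\label{sec3}

The following deterministic lemma replaces all arithmetic assumptions. Its last step is the recurrence argument familiar from Tur\'an's power sum method \cite{Tu}.

\begin{lem}\label{run}
Fix $k$, $A\geq1$ and $c_0>0$, and let $R$ be large. Let $\cc$ be the coefficient vector of $\re\sum_{l\leq k}t_lF_{x_l,i}(0)$, where $R(x_l)\geq R$ and $|t_l|\leq R^A$. Then
$$\sum_\alpha|c_\alpha|^2\,\one\{|c_\alpha|\leq c_0\}\geq\min\big(\|\cc\|_2^2,\ cR^{1/2}\big).$$
\end{lem}

\begin{proof}
We may assume that some $|c_\alpha|$ exceeds $c_0$. Put $\ell=\lfloor R^{1/2}\rfloor$. We shall find distinct indices $\alpha(0),\dots,\alpha(\ell)$ such that $|c_{\alpha(0)}|>c_0$, $|c_{\alpha(j)}|\leq c_0$ for $j\geq1$, and
\begin{equation}\label{expsum}
c_{\alpha(j)}=(1+o(1))\,y_j+O(R^{-1}),\qquad y_j=\sum_{l\in I}t_l'\,\zeta_l^{\,j},\qquad|\zeta_l|^{-\ell}\leq2 .
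\end{equation}
Here $I\subset\{1,\dots,k\}$, the $t'_l$ are complex numbers, and the errors are uniform as $R\to\infty$.

In (T), $c_\alpha=\sqrt2n^{-m/2}a(\alpha/n)\sum_lt_le^{\ii\alpha\cdot x_l/n}$. Among the finitely many $\alpha$ with $|c_\alpha|>c_0$, choose one with the largest first coordinate. Obtain $\alpha(j)$ by adding $j$ to that coordinate. Since $R\leq n$, we have $a(\alpha/n)\geq n^{-A}$. By \eqref{envelope} the function $a^{1/(4A)}$ is Lipschitz. It is at least $n^{-1/4}$ at $\alpha/n$, and $\ell/n\leq n^{-1/2}$. Hence $a(\alpha(j)/n)=(1+o(1))a(\alpha/n)$, and \eqref{expsum} holds with $|\zeta_l|=1$.

In (K), $c_\alpha=\sum_lt_le_\alpha(x_l)$. Among the $\alpha$ with $|c_\alpha|>c_0$, choose one for which $\max_p\alpha_p$ is largest. Call $l$ \emph{active} if $|e_\alpha(x_l)|\geq R^{-A-1}$. Some $l$ is active. For each active $l$ and each $p$, Bernstein's inequality for the binomial distribution gives
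\begin{equation}\label{bern}
|\alpha_p-n_p(x_l)|\leq C\big(\sqrt{n_p(x_l)\log R}+\log R\big).
\end{equation}
By \eqref{second}, two coordinates of $\alpha$ are therefore at least $cR^2$. Let $\alpha_p$ be the largest coordinate, and let $q\neq p$ satisfy $\alpha_q\geq cR^2$. Obtain $\alpha(j)$ by adding $j$ to $\alpha_p$ and subtracting $j$ from $\alpha_q$. This increases the largest coordinate, so $|c_{\alpha(j)}|\leq c_0$ for $j\geq1$.

If $e_\alpha(x_l)=0$, then all $e_{\alpha(j)}(x_l)$ vanish. Otherwise
$$e_{\alpha(j)}(x_l)=\epsilon_j\,e_\alpha(x_l)\,\zeta_l^{\,j},\qquad\zeta_l=\frac{(x_l)_p}{(x_l)_q}\sqrt{\frac{\alpha_q}{\alpha_p}},$$
where $\epsilon_j=1+O(\ell^2/R^2)$ does not depend on $l$. For active $l$, \eqref{bern} gives $|\zeta_l|=1+O(\sqrt{\log R}/R)$, so $|\zeta_l|^{-\ell}\leq2$. An inactive $l$ with $|\zeta_l|<1$ contributes $O(R^{-1})$ to each $c_{\alpha(j)}$. Letting $I$ consist of the remaining $l$, we get \eqref{expsum}.

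Now let $S$ be the shift $(Sy)_j=y_{j+1}$. For each integer $1\leq h\leq\ell/k$, the operator $\prod_{l\in I}(1-\zeta_l^{-h}S^h)$ annihilates $y$. Evaluating at $j=0$ gives
$$|y_0|^2\leq9^k\sum_{r=1}^k|y_{rh}|^2 .$$
Sum over $h$. Each $j\leq\ell$ has at most $k$ representations $j=rh$, so
$$\lfloor\ell/k\rfloor\,|y_0|^2\leq k\,9^k\sum_{j=1}^\ell|y_j|^2 .$$
Since $|y_0|\geq c_0/2$, \eqref{expsum} yields $\sum_{j=1}^\ell|c_{\alpha(j)}|^2\geq c\ell$.
\end{proof}

In the next lemma we fix one component of $f^\eta$ and drop its index.

\begin{lem}\label{llt}
Fix $A\geq1$, $p$ and $q$. Let $R$ be large and $R^{-A}\leq\eta\leq R^{-1}$. Let $X\in\R^p$ and $Y\in\R^q$ be vectors of functionals of $f^\eta$, each local at some point $x$ with $R(x)\geq R$. Suppose that each entry of $X$ is the real or imaginary part of
$$F_x(0)\qquad\text{or}\qquad\frac{F_x(uv)-F_x(0)}u,\quad|v|=1,\ 0\leq u\leq1,$$
where the quotient means $\partial_vF_x(0)$ if $u=0$. Suppose that $\Cov X\geq\theta$, with $R^{-1/2}\leq\theta\leq1$.
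\begin{itemize}
\item[(a)] For every $z$, $\ \int(1+|Y|^{2\beta})\,d\nu_z\leq C\theta^{-C}$.
\item[(b)] Let $R\to\infty$ along a sequence on which $\theta$ is fixed, and $z$ and $\Cov(X,Y)$ converge. Then the image of $\nu_z$ under $Y$ converges weakly to the corresponding measure for the limiting Gaussian vector. Moreover, $|Y|^{2\beta}$ is uniformly integrable with respect to these measures.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi(\zeta)=\E\exp(\ii\re(\zeta\xi))$. Since $\xi$ is normalized, there is $c_0>0$ such that $|\varphi(\zeta)|\leq e^{-c|\zeta|^2}$ for $|\zeta|\leq2c_0$. The coefficients of $f^\eta$ have characteristic function $\varphi_\eta(\zeta)=\varphi(\zeta)e^{-c\eta^2|\zeta|^2}$.

Fix $t'\in\R^q$. Let $\cc$ and $\cc'$ be the coefficient vectors of $t\cdot X$ and $t'\cdot Y$. We claim that, for every set $B$ of at most four indices,
\begin{equation}\label{psi}
\prod_{\alpha\notin B}|\varphi_\eta(c_\alpha+c'_\alpha)|\leq C\Psi(t),
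\end{equation}
where
$$\Psi(t)=e^{-c\theta|t|^2}+e^{-cR^{1/2}}\one\{|t|\leq R^{A+1}\}+e^{-c\eta^2\theta|t|^2}\one\{|t|>R^{A+1}\}.$$

For $|t|>R^{A+1}$ we use only the Gaussian factor of $\varphi_\eta$. By Lemma \ref{cov}(a), $\|\cc'\|_2\leq C$ and $\sum_{\alpha\in B}|c_\alpha|^2\leq C|t|^2/R$. The latter is much smaller than $\|\cc\|_2^2\geq c\theta|t|^2$, and \eqref{psi} follows.

For $|t|\leq R^{A+1}$, replace each $u$ in $X$ by $\max(u,R^{-A-2})$. This changes $\cc$ by $O(1/R)$ in $\ell^2$. The new vector $\tilde\cc$ belongs to a combination of boundedly many values of $f$ with weights $O(R^{2A+3})$, so Lemma \ref{run} applies to it. If $|\tilde c_\alpha|\leq c_0$, then $|c_\alpha+c'_\alpha|\leq2c_0$, by Lemma \ref{cov}(a). The sum of $|c_\alpha+c_\alpha'|^2$ over such $\alpha\notin B$ is at least $c\min(\theta|t|^2,R^{1/2})-C$. This proves \eqref{psi}. Note that the last two terms of $\Psi$, multiplied by $(1+|t|)^4$, have integrals tending to $0$ as $R\to\infty$.

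Fourier inversion, first given $f$ and then averaged, shows that
\begin{equation}\label{inversion}
\int H(Y)\,d\nu_z=(2\pi)^{-p}\int_{\R^p}\E\big[H(Y)e^{\ii t\cdot(X-z)}\big]\,dt
\end{equation}
for $H(Y)=e^{\ii t'\cdot Y}$ and for $H(Y)=Y_j^{2\beta}$. In the first case the integrand is $O(\Psi(t))$.

In the second case, let $\cc''$ be the coefficient vector of $Y_j$, and expand $Y_j^{2\beta}$ as a sum over $2\beta$ indices. An index that occurs once contributes a factor $O(|c''_\alpha||c_\alpha|)$, because the coefficients are centered. An index that occurs $r\geq2$ times contributes $O(|c''_\alpha|^r)$, because $\E|\xi|^{2\beta}<\infty$. The indices that do not occur contribute $O(\Psi(t))$, by \eqref{psi}. By Cauchy--Schwarz, the integrand is $O((1+|t|)^{2\beta}\Psi(t))$. This proves (a).

In the setting of (b), Lemma \ref{cov}(a) and Lindeberg's theorem show that $(X,Y)$ converges in law to the Gaussian vector. The second and, when $\beta=2$, the fourth moment of $Y_j$ converge to their Gaussian values, so $Y_j^{2\beta}$ is uniformly integrable under $\PP$. Hence the integrand in \eqref{inversion} converges for each $t$, for both choices of $H$. By the bounds above, so does the integral. L\'evy's continuity theorem gives the weak convergence. The convergence of $\int Y_j^{2\beta}d\nu_z$ then gives the uniform integrability.
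\end{proof}

\section{Almost singular zeros}\label{sec4}

We begin with the limit of (K) at a vertex. We use the gradient inequality of \L ojasiewicz \cite{Lo}: near a zero of a real analytic function $h$, one has $|\nabla h|\geq c|h|^\vartheta$ for some $\vartheta<1$. Applied to $|h|^2$, it gives the same statement for holomorphic $h$.

\begin{lem}\label{entire}
Let $\Phi_i(w)=\sum_{\nu\in\Z_{\geq0}^m}\xi_{i\nu}w^\nu/\sqrt{\nu!}$ for $1\leq i\leq m$. Almost surely, $\det D\Phi(w)\neq0$ at every zero $w\in\F^m\setminus\{0\}$ of $\Phi=(\Phi_1,\dots,\Phi_m)$.
\end{lem}

\begin{proof}
We show by induction on $i$ that, almost surely, $D(\Phi_1,\dots,\Phi_i)$ has rank $i$ on
$$N_i=\{w\neq0:\Phi_1(w)=\dots=\Phi_i(w)=0\}.$$
Condition on $\Phi_1,\dots,\Phi_{i-1}$, so that $N=N_{i-1}$ is a fixed analytic manifold. Fix $p$ and $K\geq1$, and consider the compact set $Q=N\cap\{|w|\leq K,\ |w_p|\geq1/K\}$. Let $\mathcal E$ be the set of functions whose restriction to $N$ vanishes, together with its gradient, at some point of $Q$. Countably many such $Q$ cover $N$, so it suffices to prove that $\PP(\Phi_i\in\mathcal E)=0$.

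Let $h$ be any entire function, real on $\R^m$ if $\F=\R$. By compactness there are $c>0$ and $\vartheta<1$ such that $|\nabla_Nh|\geq c|h|^\vartheta$ on $Q\cap\{|h|\leq c\}$. Suppose that $h+\zeta w_p^j/\sqrt{j!}\in\mathcal E$, with $0<|\zeta|\leq L$. At the corresponding point of $Q$,
$$0<|h|\leq LK^j/\sqrt{j!}\qquad\text{and}\qquad|\nabla_Nh|\leq CjK|h| .$$
For large $j$ this forces $|h|^{1-\vartheta}\geq c/j$, which contradicts the upper bound on $|h|$. So there is $j_0(h)$ such that no such perturbation with $j\geq j_0(h)$ lies in $\mathcal E$.

Obtain $\Phi_i^{(j)}$ from $\Phi_i$ by replacing the coefficient $\xi$ of $w_p^j/\sqrt{j!}$ by an independent copy $\xi'$. Let $\mathcal G_j=\{0<|\xi'-\xi|\leq L\}$, with $L$ chosen so that $\PP(\mathcal G_j)=\pi_0>0$. Taking $h=\Phi_i$, we see that $\PP(\Phi_i^{(j)}\in\mathcal E,\ \mathcal G_j)\to0$ as $j\to\infty$. On the other hand, $\Phi_i^{(j)}$ has the law of $\Phi_i$, and $\mathcal E$ can be approximated in probability by events that depend on finitely many coefficients. Hence the same probability tends to $\pi_0\PP(\Phi_i\in\mathcal E)$.
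\end{proof}

\begin{lem}\label{regular}
There is $A_0=A_0(m)\geq1$ with the following property. For every $\eps>0$ there is $c_\eps>0$ such that, for large $n$, with probability at least $1-\eps$,
$$\Delta(x)\geq c_\eps R(x)^{-A_0}\quad\text{and}\quad\|f\|_x\leq c_\eps^{-1}R(x)^{2m}\qquad\text{for all }x\in\X.$$
\end{lem}

\begin{proof}
Let $R$ be large, and let $\Theta=\{R\leq R(x)\leq2R\}$. Put $L=R^{2m}$ and $\eta=R^{-A_0}$. Cover $\Theta$ by $O(R^{\beta m})$ unit balls. By \eqref{sobolev} and Markov's inequality, $\sup_\Theta\|f\|_x\leq L$ outside an event of probability $O(1/R)$.

Suppose that this bound holds and that $\Delta(x)\leq\eta$ for some $x\in\Theta$. By \eqref{lip}, the set
$$\mathcal V=\{y:\ \rho(y,\Theta)\leq1,\ \Delta(y)\leq2\eta,\ \|DF_y(0)\|\leq CL\}$$
then has volume at least $(c\eta/L)^{\beta m}$.

Fix $y$. The $1$-jet of $g$ at $y$ is independent of $f$, and is bounded by a constant with probability at least $1/2$. So $\PP(y\in\mathcal V)$ is at most twice the probability that the $1$-jet of $f^\eta$ at $y$ lies in
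$$\{(z,J):\ |z|\leq C\eta,\ \|J\|\leq CL,\ J\text{ has a singular value}\leq C\eta\}.$$
Such a matrix $J$ has a row within $C\eta$ of the span of the other rows. Hence this set has Lebesgue measure $O(\eta^{\beta m+\beta}L^{\beta m^2})$. The $1$-jet of $f^\eta$ has a bounded density, by Lemmas \ref{cov}(c) and \ref{llt}(a). Markov's inequality for the volume of $\mathcal V$ now gives
$$\PP\Big(\inf_\Theta\Delta\leq\eta\Big)\leq\frac CR+CR^{\beta m}L^{\beta m+\beta m^2}\eta^\beta\leq\frac CR,$$
provided $A_0$ is large in terms of $m$.

In (T), the choice $R=n$ completes the proof. In (K), we sum over dyadic $R\geq R_0$, where $R_0=R_0(\eps)$ is large. It remains to treat $\{R(x)\leq R_0\}$, where the bound on $\|f\|_x$ follows from \eqref{sobolev}. In the standard chart at a vertex, after relabeling the coefficients,
$$F_{x,i}(w)=\sum_{|\nu|\leq d}\xi_{i\nu}\Big(\frac{d!}{(d-|\nu|)!\,d^{|\nu|}}\Big)^{1/2}\frac{w^\nu}{\sqrt{\nu!}} .$$
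This converges in probability to $\Phi_i$, locally uniformly on $\C^m$. Since $\PP(\xi=0)=0$, we have $\Phi(0)\neq0$ almost surely. By Lemma \ref{entire}, the sum of $|\Phi|$ and the least singular value of $D\Phi$ therefore has a positive minimum on each ball. Hence, if $c_\eps$ is small, $\Delta\geq c_\eps$ on $\{R(x)\leq R_0\}$ with probability at least $1-\eps/2$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec5}

From now on we fix
$$\delta=n^{-m/2},\qquad\eta=n^{-A_0-5m-1},\qquad R=n^{1/(4A_0+8m+4)}.$$
In both theorems the rescaled distance is $\rho(x,y)/\delta$.

We first make two reductions, on the event that the bounds of Lemma \ref{regular} hold for $f$ and for $g$. Along the path $f+t\eta g$, $0\leq t\leq1$, the function $\Delta$ changes by $O(\eta n^{2m})$. So the bounds of the lemma persist up to a factor $2$, and all zeros stay nondegenerate. By the implicit function theorem, the zeros of $f$ and of $f^\eta$ are in bijection, and each moves by $O(\eta n^{2m+A_0})$. By \eqref{lip}, the value of $s$ at a zero changes by $O(\eta n^{4m+A_0})$. Both quantities are $o(\delta)$. It therefore suffices to prove all three theorems with the zeros of $f^\eta$, and their values of $s$, in place of those of $f$. \emph{In what follows $F_x$, $s(x)$, $Z$ and $\|f\|_x$ refer to $f^\eta$.}

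Next, if $x$ is a zero and another zero lies at distance $u\leq1$ from it, Taylor's formula gives $s(x)\leq Cu\|f\|_x$. So a zero with $R(x)\leq R$ has
\begin{equation}\label{vertex}
s(x)\geq cn^{-1/4}\gg\delta,\qquad\rho(x,Z\setminus\{x\})\geq cR^{-A_0-2m}\gg\delta,
\end{equation}
and there are $O(n^{\beta m/4})$ such zeros. Thus we need only consider zeros with $R(x)\geq R$.

Let $\X_0$ be $\X$ with distances divided by $n$. To count each pair once, fix a nonconstant real analytic function $\omega$ on $\X_0$, and list the pair as $(x,y)$ with $\omega(x)<\omega(y)$. Ties have probability zero, by \eqref{KR}. Fix $T$. By a \emph{close pair} we mean such a pair of zeros with $R(x)\geq R$, for which $y$ has coordinate $uv$ in the chart at $x$, where $|v|=1$ and $0<u\leq T\delta$. Note that $\rho(x,y)=(1+o(1))u$.

Put $G(t)=F_x(tv)$. In the notation of divided differences, define $X=(G(0),G[0,u])$ and
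\begin{align*}
M_0&=\big(G[0,0,u],\ \partial_{v_2}F_x(0),\ \dots,\ \partial_{v_m}F_x(0)\big),\\
M_1&=\big(G[0,u,u],\ \partial_{v_2}F_x(uv),\ \dots,\ \partial_{v_m}F_x(uv)\big).
\end{align*}
If $X=0$, then $G'(0)=-uG[0,0,u]$ and $G'(u)=uG[0,u,u]$. So, in the basis $v,v_2,\dots,v_m$,
\begin{equation}\label{jac}
DF_x(0)=M_0\operatorname{diag}(-u,1,\dots,1),\qquad DF_x(uv)=M_1\operatorname{diag}(u,1,\dots,1).
\end{equation}
The density of $(G(0),G(u))$ at $0$ is $u^{-\beta m}$ times that of $X$, and the volume element at $y$ is $(1+o(1))u^{\beta m-1}du\,dv$. Hence each close pair contributes to \eqref{KR} the factor
\begin{equation}\label{pair}
(1+o(1))\,|\det M_0\det M_1|^\beta\,u^{2\beta-1}\,du\,dv\,dx,
\end{equation}
where $\nu_0$ is now taken with respect to $X$. For $k$ pairs we multiply these factors and take $\nu_0$ with respect to the $k$ vectors $X$ jointly. Since $n^{\beta m}\delta^{2\beta}=1$, the measure $u^{2\beta-1}du\,dx$ keeps its form when we use $u/\delta\in[0,T]$ and $x\in\X_0$ as variables.

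Fix $K$. Call a close pair \emph{good} if
$$\|M_0\|+\|M_1\|+\|M_0^{-1}\|\leq K\qquad\text{and}\qquad\|f\|_x\leq\log n .$$
For a matrix $M$, let $\chi(M)$ be the distance from its first column to the span of the other columns. Then $1/\chi(M)$ is the length of the first row of $M^{-1}$.

\begin{lem}\label{isolated}
Let $n$ be large and let $(x,y)$ be a good pair. Then $x$ and $y$ are the only zeros within distance $\varrho=(\log n)^{-2}$ of $x$. Moreover, $s(x)$ and $s(y)$ both equal $(1+o(1))u\chi(M_0)$.
\end{lem}

\begin{proof}
Use coordinates $w=(w_1,w')$ in the basis $v,v_2,\dots,v_m$. We have $G(w_1)=w_1(w_1-u)G[0,u,w_1]$, and therefore
$$F_x(w)=M(w)\begin{pmatrix}w_1(w_1-u)\\ w'\end{pmatrix},\qquad M(w)=\Big(G[0,u,w_1],\ \int_0^1\partial_{w'}F_x(w_1,tw')\,dt\Big).$$
Since $M(w)=M_0+O(|w|\log n)$, this matrix is invertible for $|w|\leq2\varrho$. The first claim follows. The second follows by inverting \eqref{jac}, because $M_1=M_0+O(u\log n)$.
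\end{proof}

For a Borel set $E\subset[0,T]\times\X_0\times(0,\infty)$ whose boundary has Lebesgue measure zero, let $N_K(E)$ be the number of good pairs with $(u/\delta,x,\chi(M_0))\in E$. Define
\begin{multline*}
\Lambda_K(E)=\frac12\int p_v\,\E\Big[|\det M_v|^{2\beta}\,\one\big\{(u,x,\chi(M_v))\in E,\ 2\|M_v\|+\|M_v^{-1}\|\leq K\big\}\\
\Big|\ F(0)=\partial_vF(0)=0\Big]\,u^{2\beta-1}\,du\,dv\,dx .
\end{multline*}
As $K\to\infty$, the measure $\Lambda_K$ increases to a measure $\Lambda$ whose marginal in $(u,x)$ is $\gamma u^{2\beta-1}du\,dx$. We restrict $K$ to values for which the event $2\|M_v\|+\|M_v^{-1}\|=K$ is null in this integral. This excludes at most countably many values.

\begin{lem}\label{moments}
For every $k\geq1$,
$$\E\big[N_K(E)(N_K(E)-1)\cdots(N_K(E)-k+1)\big]\longrightarrow\Lambda_K(E)^k .$$
The expected number of all close pairs converges to the total mass of $\Lambda$.
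\end{lem}

\begin{proof}
By Lemma \ref{isolated}, distinct good pairs are disjoint, and their first points are at distance at least $\varrho/2$ from each other. So the factorial moment is the integral of a product of $k$ factors \eqref{pair} over such configurations, with the indicators of goodness, of $E$ and of the order $\omega(x)<\omega(y)$ inserted. The determinants are bounded in terms of $K$.

Each vector $X$ is within $O(\delta)$, in mean square, of $(F_x(0),\partial_vF_x(0))$. If the $k$ first points are at mutual distances at least $1$, Lemma \ref{cov}(c) therefore bounds the joint covariance below by a constant. By Lemma \ref{llt}(a), the mass of $\nu_0$ is then bounded. The remaining configurations form a fraction $O(n^{-\beta m})$ of the domain. On them the covariance is at least $(\log n)^{-C}$, and the mass of $\nu_0$ is at most $(\log n)^C$. They contribute $o(1)$.

By dominated convergence, it remains to find the limit for almost every fixed choice of the rescaled variables $(u_l,v_l,x_l)_{l\leq k}$. The $x_l\in\X_0$ are then distinct and are not vertices. Hence $\rho(x_l,x_{l'})\to\infty$, and $R(x_l)\geq R$ for large $n$. By \eqref{sobolev} and Lemma \ref{llt}(a), $\int\|f\|_{x_l}^2d\nu_0\leq C$. So the conditions $\|f\|_{x_l}\leq\log n$ can be dropped with error $o(1)$.

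By Lemma \ref{cov}(b), the covariance of the $k$ triples $(X,M_0,M_1)$ converges to that of $k$ independent triples
$$\big((F(0),\partial_{v}F(0)),\ M_v,\ M_v\big),\qquad v=v_1,\dots,v_k,$$
where $v_1,\dots,v_k$ now denote the directions of the $k$ pairs. The $2$-jet of $F$ at $0$ is nondegenerate, so $M_v$ has a conditional density. Thus the discontinuities of the indicators are null for the limiting measure, and Lemma \ref{llt}(b) gives the limit of the $\nu_0$-integral. In the limit, the condition $\omega(x)<\omega(y)$ restricts $v$ to a half-sphere. The limiting integrand is even in $v$, so this accounts for the factor $1/2$ in $\Lambda_K$. The first claim follows.

For the second claim take $k=1$ and omit the indicator of goodness. Let $Y_i$ consist of the $i$-th rows of $M_0$ and $M_1$. By Hadamard's inequality,
$$|\det M_0\det M_1|^\beta\leq\prod_{i=1}^m|Y_i|^{2\beta}.$$
The measure $\nu_0$ is a product over $i$. By Lemma \ref{llt}, the right side therefore has a bounded integral and is uniformly integrable, and the same passage to the limit applies.
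\end{proof}

We can now complete the proof. By Lemma \ref{moments}, $N_K(E)$ converges in law to a Poisson variable with mean $\Lambda_K(E)$. The expected number of close pairs which are not good converges to the total mass of $\Lambda-\Lambda_K$, which tends to $0$ as $K\to\infty$. Hence the number of close pairs with $(u/\delta,x)$ in any finite union of boxes is asymptotically Poisson, with mean given by the measure $\gamma u^{2\beta-1}du\,dx$. The limiting process is simple, so this implies convergence of the point processes \cite[Chapter 4]{Ka}. Theorem \ref{main1} is proved.

In (K), the matrix $M_v$ is independent of $(F(0),\partial_vF(0))$. It is a standard Gaussian matrix $\Gamma$ with its first column divided by $\sqrt2$. For $\F=\R$,
$$p_v=(2\pi)^{-m},\qquad\E(\det\Gamma)^2=m!,\qquad\vol(S^{m-1})\vol(\R P^m)=\frac{(2\pi)^m}{(m-1)!}.$$
For $\F=\C$,
$$p_v=\pi^{-2m},\qquad\E|\det\Gamma|^4=m!\,(m+1)!,\qquad\vol(S^{2m-1})\vol(\C P^m)=\frac{2\pi^{2m}}{m!\,(m-1)!}.$$
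In both cases \eqref{gamma} gives $\gamma\vol(\F P^m)=2\beta b$. This proves Theorem \ref{main2}.

\section{Proof of Theorem \ref{main3}}\label{sec6}

We keep the reductions of \S\ref{sec5}. Fix $t>0$, and let $N$ be the number of zeros with $R(x)\geq R/2$ and $s(x)\leq t\delta$. We shall show that these zeros come in good pairs, by comparing first moments.

\begin{lem}\label{ill}
We have $\limsup_{n\to\infty}\E N\leq4b\,t^{2\beta}$.
\end{lem}

\begin{proof}
Put $\eps=t\delta$. Write $J=DF_x(0)$, with singular values $s_1\leq\dots\leq s_m$ and rows $J_1,\dots,J_m$. By \eqref{KR}, $\E N$ is the integral over $x$ of $\int|\det J|^\beta\one\{s_1\leq\eps\}\,d\nu_0$, where $X=F_x(0)$. Fix $L$, and split according to whether $\|J\|\leq L$.

By Lemma \ref{llt}(b), the joint density of $(F_x(0),J)$ converges to the standard Gaussian density, uniformly on compact sets and uniformly in $x$. So the part $\|J\|\leq L$ is at most $1+o(1)$ times the expected number of zeros with $s\leq\eps$ of the Gaussian system.

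The Gaussian system has $n^{\beta m}$ zeros on average, by B\'ezout's theorem or \cite{SS}. Under the weight $|\det J|^\beta$, the numbers $\lambda_j=s_j^2$ have joint density proportional to
$$\prod_{j<l}|\lambda_j-\lambda_l|^\beta\prod_j\lambda_j^{\beta-1}e^{-\beta\lambda_j/2}.$$
For $\beta=1$, translating the $\lambda_j$ shows that $s_1>\eps$ has probability $e^{-m\eps^2/2}$. For $\beta=2$, the one-point function is
$$\lambda e^{-\lambda}\sum_{j<m}\frac{L_j^{(1)}(\lambda)^2}{j+1}\sim\frac{m(m+1)}2\,\lambda\qquad(\lambda\to0),$$
where $L_j^{(1)}$ are the Laguerre polynomials. In both cases $s_1\leq\eps$ has probability at most $(4b+o(1))\eps^{2\beta}$. The part $\|J\|\leq L$ is therefore at most $4bt^{2\beta}+o(1)$.

For the other part let $\Pi=\prod_j\max(1,s_j)$. By Hadamard's inequality,
$$\Pi\leq\det(I+JJ^*)^{1/2}\leq\prod_i(1+|J_i|).$$
Suppose that $s_1\leq\eps$. Then $|\det J|\leq\eps\Pi$. In the basis of singular vectors one sees that the unit vectors $v$ with $|Jv|\leq m\eps$ have measure at least
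$$c\prod_{j\geq2}\min(1,\eps/s_j)^\beta\geq c\,\eps^{\beta(m-1)}\Pi^{-\beta}.$$
Consequently,
$$|\det J|^\beta\one\{s_1\leq\eps\}\leq C\eps^{2\beta-\beta m}\prod_i(1+|J_i|)^{2\beta}\int_{|v|=1}\one\{|Jv|\leq m\eps\}\,dv .$$
For each $v$, condition also on $Jv$, which ranges over a ball of volume $O(\eps^{\beta m})$. Taking now $X=(F_x(0),Jv)$, we find that the part $\|J\|>L$ is at most
$$Cn^{\beta m}\eps^{2\beta}\sup_{x,\,v,\,|z|\leq m\eps}\ \int\prod_i(1+|J_i|)^{2\beta}\,\one\{\|J\|>L\}\,d\nu_z .$$
By the uniform integrability in Lemma \ref{llt}(b), the upper limit of this expression as $n\to\infty$ tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\textup{(i)}]
Let $t'<t$, and let $N'$ be the number of good pairs with $u\chi(M_0)\leq t'\delta$. Good pairs have $\chi(M_0)\geq1/K$, so we may take $T=Kt'$. By Lemma \ref{moments}, $N'$ is asymptotically Poisson, and $\E N'$ converges to its limiting mean.

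We compute this mean as $K\to\infty$. The number $|\det M_v|$ is the product of $\chi(M_v)$ and the volume spanned by the other columns, and these two factors are independent. Also $\chi(M_v)$ has the law of $|g_0|/\sqrt2$, so $\E\chi(M_v)^{2\beta}=1/2$ for both values of $\beta$. The mean therefore increases to
$$\frac{1}{\E\chi^{2\beta}}\,\E\Big[\chi^{2\beta}\int_0^{t'/\chi}2\beta b\,u^{2\beta-1}du\Big]=2b\,t'^{\,2\beta}.$$

By Lemma \ref{isolated}, $N\geq2N'$ for large $n$. By Lemma \ref{ill}, the upper limit of $\E(N-2N')$ is arbitrarily small when $t'$ is close to $t$ and $K$ is large. Since $N-2N'$ is a nonnegative integer, $N/2$ converges in law to a Poisson variable with mean $2bt^{2\beta}$. Together with \eqref{vertex}, this gives
$$\PP\Big(\min_{x\in Z}s(x)>t\,d^{-m/4}\Big)\longrightarrow\exp(-2b\,t^{2\beta}).$$
By the law of large numbers, $(m-1)!\,d^{-m}\|f\|^2\to1$ in probability. Replacing $t$ by $1/t$ proves (i).
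\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\textup{(ii)}]
Here $\beta=1$. By the count following \eqref{vertex}, it suffices to consider the number $N''$ of zeros with $R(x)\geq R$. By \eqref{KR} and Lemma \ref{llt}, the one-point function on this region is bounded and converges to the Gaussian one. Hence $\E N''=(1+o(1))n^m$.

In the two-point function, the product of the two Jacobians has degree two in each component, so Lemma \ref{llt} applies to it as well. At distances at least $1/2$, the two-point function is bounded, by Lemma \ref{cov}(c). At fixed distinct points of $\X_0$, it converges to the square of the Gaussian one-point function, by Lemma \ref{cov}(b).

For $u\leq1$ we use \eqref{pair}. In (K), $G[0,u]$ is uncorrelated with $G(0)$ and each of its components has variance at least $1$. So the $\nu_0$-integral in \eqref{pair} is bounded, by Lemma \ref{llt}(a), and these pairs contribute $O(n^m)$. Thus $\E[N''(N''-1)]=(1+o(1))n^{2m}$. Chebyshev's inequality completes the proof.
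\end{proof}

\end{document}
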